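\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{bm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\z}{\bm{z}}
\newcommand{\al}{{\bm{\alpha}}}
\newcommand{\be}{{\bm{\beta}}}
\newcommand{\jj}{{\bm{j}}}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\corank}{\operatorname{co-rank}}

\begin{document}

\title[The co-rank of Rudin's quotient modules]{A Short Proof of the Co-rank Formula for Rudin's Quotient Modules}
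\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Chattopadhyay, Das and Sarkar
for the co-rank of Rudin's quotient modules of $H^2(\mathbb{D}^n)$. To
each point of the polydisc we attach a finite dimensional space of
test functions, and we show that a set of vectors is star-generating
exactly when no non-zero test function is orthogonal to it. The
formula follows by counting dimensions.
\end{abstract}

\maketitle

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{5em}\setlength{\leftmargin}{6em}}
\item[$\Nat$\hfill] $\{0,1,2,\ldots\}$. The set $\Nat^n$ is ordered
coordinatewise, and $\bm{e}_1,\ldots,\bm{e}_n$ are its unit vectors.
\item[$H^2$\hfill] The Hardy space $H^2(\D^n)=H^2(\D)\ot\cdots\ot
H^2(\D)$, $n\ge 2$.
\item[$h_\al(\jj)$\hfill] The coefficient of
$(\z-\al)^\jj=\prod_i(z_i-\alpha_i)^{j_i}$ in the Taylor series of $h$
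at $\al\in\D^n$.
\item[$\ord(\vp,a)$\hfill] The order of vanishing of $\vp$ at $a\in\D$.
\item[$b_a$\hfill] The Blaschke factor $(z-a)/(1-\bar a z)$.
\item[$\q_\vp$\hfill] $H^2(\D)\ominus\vp H^2(\D)$, for an inner
function $\vp$.
\item[$\bigvee$\hfill] Closed linear span.
\end{list}

\section{Introduction}

How many vectors are needed to generate a backward shift invariant
subspace of the Hardy space? We study this question for a class of
subspaces defined by Blaschke products.

A \textit{submodule} of $H^2$ is a closed subspace invariant under
multiplication by polynomials, and its orthogonal complement is a
\textit{quotient module}. For a subset $F$ of a quotient module $\q$
put
\[
[F]=\bigvee\{M_p^*f: f\in F,\ p\in\mathbb{C}[\z]\},
\]
where $M_p$ is multiplication by $p$. The set $F$ is
\textit{star-generating} if $[F]=\q$. The least size of such a set, an
element of $\Nat\cup\{\infty\}$, is the \textit{co-rank} of $\q$.

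Let $\Phi_i=\{\vp_{i,k}\}_{k\in\Int}$, $i=1,\ldots,n$, be sequences of
Blaschke products. They define the \textit{Rudin's quotient module}
\[
\q_{\bm\Phi}=\bigvee_{k\in\Int}\q_{\vp_{1,k}}\ot\cdots\ot\q_{\vp_{n,k}}.
\]
The name refers to Rudin's example of a submodule of $H^2(\D^2)$ which
is not finitely generated \cite{R}. Co-ranks of such modules over the
bidisc were studied by K.~J.~Izuchi, K.~H.~Izuchi and Y.~Izuchi
\cite{I1,I2}. Chattopadhyay, Das and Sarkar \cite{CDS} corrected a
formula in \cite{I1} and found the co-rank for all $n$ in two
situations. These are covered by the following hypotheses.
\begin{itemize}
\item[(H1)] For each $i$, some inner function is divisible by every
term of $\Phi_i$.
\item[(H2)] One of the sequences is increasing (each term divides the
next), another is decreasing (each term divides the previous one), and
neither of these two has a non-constant common inner factor.
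\end{itemize}
Theorem 5.1 of \cite{CDS} assumes a least common multiple, hence (H1).
Theorem 5.2 of \cite{CDS} assumes (H2), and also that the other $n-2$
sequences are monotone without common factor. We shall not need that
extra assumption.

The answer is read off from the zeros. For $\al\in\D^n$ consider the
\textit{boxes} and their union,
\[
R_k(\al)=\{\jj\in\Nat^n: j_i<\ord(\vp_{i,k},\alpha_i)\text{ for all }i\},
\qquad D_\al=\bigcup_{k\in\Int}R_k(\al).
\]
The set $D_\al$ is a \textit{lower set}: if $\jj\in D_\al$ and
$\jj'\le\jj$, then $\jj'\in D_\al$. It is empty unless each $\alpha_i$
is a zero of some $\vp_{i,k}$, so it is non-empty for only countably
many $\al$. Let $C_\al$ be the set of its maximal elements, the
\textit{corners}. Under (H1) or (H2) we prove that
\[
\corank\q_{\bm\Phi}=\sup_{\al\in\D^n}\#C_\al .
\]
This is the formula of \cite{CDS}; see Corollary \ref{cds} for its
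original wording.

The proof in \cite{CDS}, the only one we know of, works inside
$\q_{\bm\Phi}$. It develops the theory of star-cyclic vectors in one
variable, splits the module into finite dimensional pieces, and finds
the co-rank of each piece by compressing to a suitable orthogonal
system. It then glues generators of the pieces together, and treats
the monotone case by modifying the argument. We work instead with the
functions orthogonal to a given set $F$. If there is one outside
$\q_{\bm\Phi}^\perp$, then multiplication pushes its Taylor
coefficients into the corners at a single point. This yields a linear
test for $F$ to be star-generating (Proposition \ref{test}), and both
inequalities in the formula are dimension counts. We need no cyclic
vectors, no Beurling theorem, no local co-rank computation and no
gluing. The test also describes all star-generating sets.

Several ingredients have earlier sources. The multiplier in Lemma
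\ref{local} is essentially the one used in \cite[Section 5]{CDS}.
Describing submodules by conditions on derivatives is classical; see
\cite{AC,CG}. Pushing a vector into the corners is the usual way of
finding a socle element modulo a monomial ideal; see \cite{MS} for
background. The test is modelled on the eigenvector criteria for
controllability of Fattorini \cite{F} and Hautus \cite{H}, where the
number of controls is likewise governed by dimensions of eigenspaces;
see also \cite{BT}. None of the results of these works is used in the
proof. Besides elementary Hilbert space theory, it relies only on
Baire's theorem and on division by Blaschke products in $H^2(\D)$.

Section 2 contains two lemmas on Taylor coefficients. The test is
proved in Section 3 and the formula in Section 4. Section 5 has an
interpretation and an example.

\section{Preliminaries}

In Sections 2--4 we assume (H1) or (H2), and we write
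$\q=\q_{\bm\Phi}$ and $\s=\q^\perp$.

We use the standard fact that a submodule is invariant under
multiplication by any $u\in H^\infty(\D^n)$. Indeed, for $r<1$ the
function $u(r\z)$ is a uniform limit of polynomials. As $r\to1$, the
products $u(r\z)h$ are bounded in $H^2$ and tend to $uh$ pointwise,
hence weakly.

Let $\I_\al$ be the set of functions $h$, holomorphic near $\al$, with
$h_\al(\jj)=0$ for all $\jj\in D_\al$. Since $D_\al$ is a lower set,
$\I_\al$ is an ideal in the ring of germs at $\al$, and it contains
$(\z-\al)^\jj$ for every $\jj\notin D_\al$. Multiplication by
$z_i-\alpha_i$ moves the coefficient at $\jj$ to $\jj+\bm{e}_i$, and
$\jj+\bm{e}_i\in D_\al$ for some $i$ exactly when
$\jj\in D_\al\setminus C_\al$. Hence
\begin{equation}\label{corner}
(z_i-\alpha_i)h\in\I_\al\ \text{ for all } i
\quad\Longleftrightarrow\quad
h_\al(\jj)=0\ \text{ for all }\jj\in D_\al\setminus C_\al .
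\end{equation}

\begin{Lemma}\label{taylor}
A function $h\in H^2$ belongs to $\s$ if and only if $h\in\I_\al$ for
every $\al\in\D^n$.
\end{Lemma}

\begin{proof}
The function $K_{a,j}=z^j(1-\bar a z)^{-j-1}$ satisfies
$\langle g,K_{a,j}\rangle=g^{(j)}(a)/j!$ for $g\in H^2(\D)$. If $\vp$
is a Blaschke product, then by F.~Riesz's factorization theorem
$g\in\vp H^2(\D)$ if and only if $g^{(j)}(a)=0$ whenever
$j<\ord(\vp,a)$. So $\q_\vp=\bigvee\{K_{a,j}: j<\ord(\vp,a)\}$. Taking
tensor products, we see that $\q$ is the closed span of the functions
\[
K_{\al,\jj}=K_{\alpha_1,j_1}\ot\cdots\ot K_{\alpha_n,j_n}
\qquad(\al\in\D^n,\ \jj\in D_\al).
\]
Finally, $\langle h,K_{\al,\jj}\rangle=h_\al(\jj)$.
\end{proof}

The hypotheses enter only through the next lemma, which isolates one
point from all the others.

\begin{Lemma}\label{local}
For each $\al\in\D^n$ the set $D_\al$ is finite, and there is
$u_\al\in H^\infty(\D^n)$ such that
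\[
u_\al h\in\s\quad\Longleftrightarrow\quad h\in\I_\al
\qquad\quad(h\in H^2).
\]
\end{Lemma}

\begin{proof}
There are inner functions $\psi_1,\ldots,\psi_n$ such that each
$k\in\Int$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\vp_{i,k}\mid\psi_i$ for all $i$;
\item[(b)] $\vp_{i,k}\mid\psi_i$ and $\vp_{i,k}(\alpha_i)\ne0$ for
some $i$.
\end{itemize}
Under (H1), take common multiples. Under (H2), say $\Phi_1$ increases
and $\Phi_2$ decreases. Neither has a common zero, so
$\vp_{1,-N}(\alpha_1)\ne0$ and $\vp_{2,N}(\alpha_2)\ne0$ for some
large $N$. Take $\psi_i=\prod_{|k|\le N}\vp_{i,k}$. Then (a) holds for
$|k|\le N$, while (b) holds with $i=1$ for $k<-N$ and with $i=2$ for
$k>N$.

Let $d_i=\ord(\psi_i,\alpha_i)$. The box $R_k(\al)$ lies in
$\{\jj: j_i<d_i\text{ for all }i\}$ in case (a) and is empty in case
(b). Thus $D_\al$ is finite. Put
\[
u_\al(\z)=\prod_{i=1}^n\frac{\psi_i(z_i)}{(z_i-\alpha_i)^{d_i}} .
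\]
This function is bounded and holomorphic, and $u_\al(\al)\ne0$.

Let $\be\ne\al$ and $\jj\in R_k(\be)$. In either case there is an $i$
with $\vp_{i,k}\mid\psi_i$ and $\beta_i\ne\alpha_i$; in case (b) this
is because $\vp_{i,k}(\beta_i)=0$. The $i$-th factor of $u_\al$ then
vanishes at $\beta_i$ to an order greater than $j_i$, so
$(u_\al)_\be(\jj)=0$. Hence $u_\al\in\I_\be$ for all $\be\ne\al$. By
Lemma \ref{taylor}, $u_\al h\in\s$ if and only if $u_\al h\in\I_\al$.
As $u_\al$ is invertible near $\al$, this is equivalent to
$h\in\I_\al$.
\end{proof}

\section{A test for star-generating sets}

Define the space of \textit{test functions} at $\al$ by
\[
\W_\al=\operatorname{span}\{u_\al\,(\z-\al)^\jj:\jj\in C_\al\}.
\]
No non-zero combination of these monomials lies in $\I_\al$, so Lemma
\ref{local} gives
\begin{equation}\label{W}
\dim\W_\al=\#C_\al,\qquad \W_\al\cap\s=\{0\}.
\end{equation}

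\begin{Proposition}\label{test}
A set $F\subseteq\q$ is star-generating if and only if
$\W_\al\cap F^\perp=\{0\}$ for every $\al\in\D^n$.
\end{Proposition}

\begin{proof}
The submodule
\[
[F]^\perp=\{h\in H^2: ph\perp F\text{ for all }p\in\mathbb{C}[\z]\}
\]
contains $\s$, and $F$ is star-generating exactly when
$[F]^\perp=\s$.

Suppose $[F]^\perp=\s$, and let $w\in\W_\al\cap F^\perp$. By
\eqref{corner} and Lemma \ref{local}, $(z_i-\alpha_i)w\in\s$ for all
$i$. Hence $pw-p(\al)w\in\s$, and so $pw\perp F$, for every polynomial
$p$. Thus $w\in[F]^\perp=\s$, and $w=0$ by \eqref{W}.

Suppose now that $[F]^\perp\ne\s$. By Lemma \ref{taylor} there are
$\al$ and $h\in[F]^\perp$ with $h\notin\I_\al$. The indices $\jj$ with
$(\z-\al)^\jj h\notin\I_\al$ form a non-empty subset of the finite set
$D_\al$. Take a maximal one and replace $h$ by $(\z-\al)^\jj h$. We
still have $h\in[F]^\perp$ and $h\notin\I_\al$, but now
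$(z_i-\alpha_i)h\in\I_\al$ for all $i$. By \eqref{corner}, the
polynomial
\[
g=\sum_{\jj\in C_\al}h_\al(\jj)\,(\z-\al)^\jj
\]
satisfies $g-h\in\I_\al$. In particular $g\ne0$. By Lemma \ref{local},
\[
u_\al g=u_\al h+u_\al(g-h)\in[F]^\perp+\s\subseteq F^\perp .
\]
So $u_\al g$ is a non-zero element of $\W_\al\cap F^\perp$.
\end{proof}

\section{The co-rank formula}

\begin{Theorem}\label{main}
If $\bm\Phi$ satisfies \textup{(H1)} or \textup{(H2)}, then
\[
\corank\q_{\bm\Phi}=\sup_{\al\in\D^n}\#C_\al .
\]
\end{Theorem}

\begin{proof}
The right side is $m=\sup_\al\dim\W_\al$. If $\#F<m$, then some
$\W_\al$ has dimension greater than $\#F$, so it contains a non-zero
vector orthogonal to $F$. By Proposition \ref{test}, $F$ is not
star-generating. Hence $\corank\q\ge m$.

For the converse assume $m<\infty$. Given $F\subseteq\q$, consider
those spaces $\V_\al=\W_\al\cap F^\perp$ which are non-zero. There are
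only countably many, and by \eqref{W} none is orthogonal to $\q$. By
Baire's theorem the proper closed subspaces $\q\cap\V_\al^\perp$ do
not cover $\q$. Adding to $F$ a vector of $\q$ outside all of them
lowers the dimension of every non-zero $\V_\al$ by one. Starting from
$F=\emptyset$, we make all $\V_\al$ zero in $m$ steps. The resulting
set is star-generating by Proposition \ref{test}.
\end{proof}

It remains to translate the theorem into the language of \cite{CDS}.
Put $l_{i,k}=\ord(\vp_{i,k},\alpha_i)$ and
$Z(\al)=\{k: R_k(\al)\ne\emptyset\}$, and let
\[
\q(\al)=\bigvee_{k\in Z(\al)}
\q_{b_{\alpha_1}^{l_{1,k}}}\ot\cdots\ot\q_{b_{\alpha_n}^{l_{n,k}}} .
\]
Let $\tilde Z(\al)$ be a subset of $Z(\al)$ of least cardinality whose
terms already span $\q(\al)$. In \cite{CDS} these objects are labelled
by tuples $(\xi_1,\ldots,\xi_n)\in\Lambda$, in which $\xi_i$ is a
power of $b_{\alpha_i}$. The points $\al$ that occur are those with
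$Z(\al)\ne\emptyset$.

\begin{Corollary}[{\cite[Theorems 5.1 and 5.2]{CDS}}]\label{cds}
Under \textup{(H1)} or \textup{(H2)} we have
$\corank\q(\al)=\#\tilde Z(\al)=\#C_\al$ for every $\al$. Consequently
\[
\corank\q_{\bm\Phi}=\sup_\al\corank\q(\al)=\sup_\al\#\tilde Z(\al).
\]
\end{Corollary}

\begin{proof}
The $k$-th term of $\q(\al)$ is spanned by the $K_{\al,\jj}$ with
$\jj\in R_k(\al)$. The functions $K_{\al,\jj}$ are linearly
independent, being biorthogonal to the monomials $(\z-\al)^\jj$. So a
family of terms spans $\q(\al)$ exactly when its boxes cover $D_\al$,
that is, when they contain all the corners. Every corner lies in a
box. No box contains two corners, since a non-empty box has a largest
element. Hence $\#\tilde Z(\al)=\#C_\al$.

Next, $\q(\al)$ is itself a Rudin's quotient module, with the terms
for $k\notin Z(\al)$ taken to be $1$. It satisfies (H1) because
$D_\al$ is finite. Its boxes at $\al$ are the $R_k(\al)$, and its
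boxes elsewhere are empty. Theorem \ref{main} gives
$\corank\q(\al)=\#C_\al$.
\end{proof}

When all the sequences are monotone, the corners can be listed.
Suppose that $\Phi_i$ increases for $i$ in a non-empty proper subset
$A$ of $\{1,\ldots,n\}$, that it decreases for $i\notin A$, and that
no $\Phi_i$ has a non-constant common inner factor. Fix $\al$ with
$Z(\al)\ne\emptyset$; by monotonicity and the absence of common zeros,
$Z(\al)$ is a finite interval of integers. Write
$x_k=(l_{i,k})_{i\in A}$ and $y_k=(l_{i,k})_{i\notin A}$.

\begin{Corollary}[{\cite[Theorem 5.4]{CDS}}]
Let $k_0<\cdots<k_r$ be the elements $k$ of $Z(\al)$ with
$x_k\ne x_{k-1}$. Then
\[
\#\tilde Z(\al)=1+\#\{t: 0\le t<r,\ y_{k_t}\ne y_{k_{t+1}}\}.
\]
\end{Corollary}

\begin{proof}
The corners correspond to the distinct maximal vectors among the
$(x_k,y_k)$, $k\in Z(\al)$. Here $x_k$ increases and $y_k$ decreases
with $k$. For $k=\min Z(\al)$ the vector $x_{k-1}$ must have a zero
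entry, so $k_0=\min Z(\al)$. Each $(x_k,y_k)$ is therefore dominated
by $(x_{k_t},y_{k_t})$, where $k_t\le k$ is as large as possible. The
$x_{k_t}$ are distinct and increasing. So $(x_{k_t},y_{k_t})$ fails to
be maximal exactly when $t<r$ and $y_{k_t}=y_{k_{t+1}}$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{main} says that the co-rank is the supremum of the
dimensions of the joint eigenspaces
\[
\mathcal{E}_\al=\{h\in\q:(z_i-\alpha_i)h\in\s\text{ for all }i\}
\qquad(\al\in\D^n)
\]
of the compressed shifts. Indeed, the orthogonal projection onto $\q$
maps $\W_\al$ injectively into $\mathcal{E}_\al$. On the other hand,
any $h\in\mathcal{E}_\al$ lies in $\I_\be$ for $\be\ne\al$, since some
$z_i-\alpha_i$ is invertible near $\be$. By \eqref{corner} and Lemma
\ref{taylor}, $h$ is then determined by the numbers $h_\al(\jj)$,
$\jj\in C_\al$. Thus $\dim\mathcal{E}_\al=\#C_\al$.

We close with an example. For
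\[
\q=(\q_{z^2}\ot\q_z)\vee(\q_z\ot\q_{z^2})
=\operatorname{span}\{1,z_1,z_2\}
\]
we may take $u_{\bm0}=1$, and then
$\W_{\bm0}=\operatorname{span}\{z_1,z_2\}$. A subset of $\q$ is
star-generating exactly when the linear parts of its members span this
plane, and the co-rank is $2$. Now add the terms
$\q_{b_a}\ot\q_{b_c}$, with $(a,c)$ running through a countable dense
subset of $\D^2$. There are still two corners at the origin, but the
module becomes all of $H^2(\D^2)$. The backward shift on $H^2(\D)$ has
a cyclic vector $f$ \cite{DSS}, and $f\ot f$ star-generates
$H^2(\D^2)$. So the formula fails if no hypothesis is placed on
$\bm\Phi$.

\end{document}
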